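# A proof of Schleischitz's inequality by descent on the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schleischitz proved that every real transcendental number $\zeta$ satisfies $\widehat\lambda_{m+n-1}(\zeta)\le\max\{1/w_m(\zeta),\,1/\widehat w_n(\zeta)\}$. We give a short, self-contained proof. If the inequality failed, taking a greatest common divisor would turn polynomials that are small at $\zeta$ into polynomials of lower degree that are small in the same sense. The proof uses no irreducible polynomials, resultants, successive minima or duality theorem.

## 1. The theorem

Fix a real transcendental number $\zeta$. The height $H(R)$ of a polynomial $R$ is the largest absolute value of its coefficients. For an integer $k\ge1$, consider the system

$$
R\in\mathbb Z[T],\qquad \deg R\le k,\qquad H(R)\le X,\qquad 0<|R(\zeta)|\le X^{-\eta}.
$$

Let $w_k$ be the supremum of the $\eta$ for which it is solvable for arbitrarily large $X$. Let $\widehat w_k$ be the supremum of the $\eta$ for which it is solvable for all large $X$. Finally, let $\widehat\lambda_k$ be the supremum of the $\eta$ for which

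$$
1\le x_0\le X,\qquad \max_{1\le i\le k}|x_0\zeta^i-x_i|\le X^{-\eta}
$$

is solvable in integers $x_0,\dots,x_k$ for all large $X$. We put $1/\infty=0$.

**Theorem** (Schleischitz [8, Theorem 2.1]). *For every real transcendental $\zeta$ and all positive integers $m,n$,*

$$
\widehat\lambda_{m+n-1}\le\max\left\{\frac1{w_m},\ \frac1{\widehat w_n}\right\}.
$$

### Previous work

Together with Dirichlet's bounds $w_k\ge\widehat w_k\ge k$ and $\widehat\lambda_k\ge1/k$, the theorem contains several earlier results.

- Taking $m=n=\lceil k/2\rceil$ gives $\widehat\lambda_k\le\widehat\lambda_{2n-1}\le1/\widehat w_{\lceil k/2\rceil}$. This refines Laurent's bound $\widehat\lambda_k\le1/\lceil k/2\rceil$ from [6], which improved on Davenport and Schmidt [5].
- The theorem gives the inequality $\min\{w_m,\widehat w_n\}\le m+n-1$ of Bugeaud and Schleischitz [4, Theorem 2.3], and hence the bound $\widehat w_n\le2n-1$ of [5].

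Stronger numerical bounds for $\widehat\lambda_k$ alone were obtained for even $k$ by Schleischitz [8] and Badziahin [1], and for all $k\ge4$ by Poëls and Roy [7]. They require further arguments and are not our subject.

The simplest earlier proof of the full theorem that I know is the original one. It constructs two coprime polynomials that are small at $\zeta$, obtains a full set of linearly independent small polynomials from their resultant, and applies Mahler's duality. Badziahin and Schleischitz [3] quote the theorem from [8], and a $p$-adic analogue is given in [2, Theorem 2.9].

### What is new

The contribution of this note is the proof. The argument in [8] is organized to prevent two polynomials from having a common factor. We allow a common factor and show that it is itself a good approximation, of lower degree. One elementary estimate, inequality (6) below, is used twice. The only outside facts needed are division with remainder, Bézout's identity and Gauss's lemma.

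## 2. The proof

We first recall why a divisor cannot have much larger height than the polynomial it divides. There is a constant $C=C(n)$ such that

$$
H(D)\le C\,H(Q)\qquad\text{if } D\mid Q \text{ in } \mathbb Z[T],\quad Q\ne0,\quad \deg Q\le n. \tag{1}
$$

Indeed, the pairs $(A,B)$ of real polynomials of degree at most $n$ and height $1$ form a compact set, on which $H(AB)$ has a positive minimum $1/C$. By scaling, $C\,H(Q)\ge H(D)H(Q/D)\ge H(D)$.

Now put $N=m+n-1$ and suppose that the theorem is false. Choose real numbers $u,w$ with

$$
1/\widehat\lambda_N<u<w<\min\{w_m,\widehat w_n\}.
$$

**Step 1: apply the three definitions.** Since $w<w_m$, there is a sequence of nonzero integer polynomials $P$ of degree at most $m$ with

$$
|P(\zeta)|\,H(P)^w\to0. \tag{2}
$$

Choose such a sequence whose largest degree is as small as possible. Dividing each $P$ by the gcd of its coefficients preserves (2), so we may assume that each $P$ is primitive. Since $\zeta$ is transcendental, (2) forces $h:=H(P)\to\infty$. All limits below are taken along this sequence, and we discard finitely many terms when necessary.

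Since $1/u<\widehat\lambda_N$, the definition of $\widehat\lambda_N$ with $X=h^u$ gives integers $x_0=q,\ x_1,\dots,x_N$ with

$$
1\le q\le h^u,\qquad \delta:=\max_{1\le i\le N}|q\zeta^i-x_i|=o(1/h). \tag{3}
$$

Here $q\to\infty$, because $\delta\to0$ and $\zeta$ is irrational. Since $w<\widehat w_n$, the definition of $\widehat w_n$ with $X=q^{1/w}$ gives a nonzero $Q\in\mathbb Z[T]$ of degree at most $n$ with

$$
H(Q)\le q^{1/w}\le h^{u/w}=o(h),\qquad Q(\zeta)=o(1/q). \tag{4}
$$

**Step 2: the gcd has lower degree.** Let $D$ be the gcd of $P$ and $Q$ in $\mathbb Q[T]$, scaled to be a primitive integer polynomial. By Gauss's lemma it divides both in $\mathbb Z[T]$. By (1) and (4),

$$
H(D)\le Cq^{1/w}=o(h). \tag{5}
$$

Thus $D\ne\pm P$. As $P$ is primitive, it follows that $\deg D<\deg P$.

**Step 3: the gcd is small at $\zeta$.** Define a linear form $L$ on the rational polynomials of degree at most $N$ by $L(T^i)=x_i$. The triangle inequality gives

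$$
|L(R)-qR(\zeta)|\le N\delta\,H(R). \tag{6}
$$

Let $R$ be one of the polynomials $T^jP$ or $T^jQ$ of degree at most $N$. By (2), (3) and (4), both $qR(\zeta)$ and $\delta H(R)$ tend to $0$. So the integer $L(R)$ is eventually $0$. By linearity, $L$ vanishes on every multiple of $P$ or of $Q$ that has degree at most $N$.

Write $D=AP+BQ$ with $A,B\in\mathbb Q[T]$. Reducing $B$ modulo $P$ and adjusting $A$, we may assume that $\deg B\le m-1$. Then $BQ$ has degree at most $N$, and hence so does $AP=D-BQ$. Therefore $L(D)=0$. Now (5), (6) with $R=D$, and (3) give

$$
|D(\zeta)|\,H(D)^w\ \le\ C^w\,q\,|D(\zeta)|\ \le\ C^wN\,\delta\,H(D)\ \to\ 0.
$$

So the polynomials $D$ also satisfy (2). By Step 2, this contradicts the choice of the sequence of polynomials $P$. $\qquad\blacksquare$

## 3. Comparison and credit

The proof covers all $m,n\ge1$ at once. Neither $w_m=\infty$ nor a constant gcd needs separate treatment.

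The order of the choices matters. We choose $Q$ after the simultaneous approximation, at a scale set by its actual denominator $q$ rather than by the height of $P$. This gives $H(D)^w\le C^wq$, which is exactly the factor that (6) can absorb in the last line.

The table lists the inputs of the proof in [8] and what becomes of them.

| Input in [8] | Here |
|---|---|
| Wirsing's lemma [9, Hilfssatz 4] that irreducible polynomials suffice in the definition of $w_m$ | Not used. Nothing is factored into irreducibles. |
| The two-sided inequality $H(AB)\asymp H(A)H(B)$, used for irreducibility and again for coprimality | Only the divisor bound (1) is needed. It is proved above and used once. |
| The bound $\widehat w_n\le2n-1$, used to control a constant | Not used. It is a corollary. |
| Normalization to exact degrees, a nonzero resultant, and linear independence of the shifts of $P$ and $Q$ | Bézout's identity suffices, with no coprimality or independence to prove. |
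| Exponents attached to higher successive minima, and Mahler's duality between them | Replaced by the triangle inequality (6). |

The original proof needs only the easy direction of Mahler's duality, which amounts to our first use of (6): a polynomial that is small at $\zeta$ lies in the kernel of $L$. The structural saving comes from also reading (6) in the other direction: a polynomial in the kernel of $L$ is small at $\zeta$. This removes the construction of a coprime pair.

The ingredients have precedents. The shifts $T^jP$ and $T^jQ$ are taken from [8]. Inequality (1) is a weak form of Gelfond's lemma, and passing to a common factor of two small polynomials is familiar from Gelfond's transcendence criterion. The Bézout step is the classical fact that a sequence of length $m+n$ satisfying linear recurrences of orders $m$ and $n$ also satisfies their gcd.

The observation that a recurrence satisfied by $(x_0,\dots,x_N)$ gives a polynomial small at $\zeta$ goes back to Davenport and Schmidt [5] and Laurent [6]. In that method, as presented in [3, Lemma 3.1], one bounds the height of the recurrence by minors of a Hankel matrix and descends through the sequence of best approximations. That lemma assumes $\widehat\lambda_N>1/n$, whereas the full theorem requires working under $\widehat\lambda_N>1/\widehat w_n$. Here the height is bounded because $D$ divides $Q$, and the descent is on the degree, so neither Hankel matrices nor best approximations appear.
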